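\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\V{\mathbb{V}}
\def\Bc{\mathcal{B}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Pc{\mathcal{P}}
\def\eps{\varepsilon}
\def\comp{\mathrm{comp}}
\def\val{\mathrm{val}}

\title{The Monte Carlo complexity of convex stochastic control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors in the exponent, the cost of computing the value of a stochastic control problem with linear dynamics, additive noise, quadratic control cost and a convex Lipschitz terminal cost $g$. Let $Dg$ be $\kappa$-Lipschitz, with $\kappa=\infty$ allowed, and let $\eps$ be the accuracy. Then the logarithm of the number of evaluations of $g$ needed by the best randomized algorithm is of order $\min(\kappa,1/\eps)^{1/2}$. The upper bound is attained by a branching algorithm and does not depend on the dimension. The main result is the lower bound, which holds for every algorithm, with a scalar control, in dimension at most $\min(\kappa,1/\eps)$. Hence the polynomial cost of Monte Carlo methods for linear PDEs does not extend to Hamilton--Jacobi--Bellman equations, even when the data are convex. We also show that $K$-stage stochastic linear programs with $O(K^2)$ variables per stage can require $2^K/3$ scenarios, which confirms the intractability argued for by Shapiro and Nemirovski. With explicit data and decision-independent noise, a case left open by Dyer and Stougie, such programs are PSPACE-hard to approximate.

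\vspace{3mm}
\noindent{\bf MSC2020.} Primary 65C05, 93E20; secondary 90C15, 68Q17, 60J85.

\vspace{3mm}
\noindent{\bf Key words.} Convex stochastic control, Monte Carlo complexity, branching diffusion, multistage stochastic programming.
\end{abstract}

\section{Introduction}

Consider a Brownian motion $W$ in $\R^d$, its filtration $(\Fc_t)$, and two deterministic functions $b,\sigma$ on $[0,1]$ with values in the $d\times d$ matrices. Each square-integrable progressively measurable control $\alpha$ defines a state process
\begin{equation}\label{eq:SDE}
X^\alpha_0=0,\qquad dX^\alpha_t=b(t)\alpha_t\,dt+\sigma(t)\,dW_t .
\end{equation}
We ask how many evaluations of a \emph{convex} function $g:\R^d\to\R$ are needed to compute
\begin{equation}\label{eq:V}
V(g):=\inf_\alpha J(\alpha),\qquad J(\alpha):=\E\Big[g(X^\alpha_1)+\frac12\int_0^1|\alpha_t|^2dt\Big].
\end{equation}
In analytic terms, $V(g)=u(0,0)$, where $u$ solves the Hamilton--Jacobi--Bellman equation
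\begin{equation}\label{eq:HJB}
\partial_tu+\frac12\mathrm{Tr}\big[\sigma\sigma^\top D^2u\big]-\frac12|b^\top Du|^2=0,\qquad u(1,\cdot)=g .
\end{equation}

For uncontrolled diffusions the corresponding question is well understood. Henry-Labord\`ere, Tan and Touzi \cite{HTT} constructed an unbiased estimator of $\E[g(X_{t_1},\dots,X_{t_n})]$, with finite variance when the diffusion coefficient is constant. Accuracy $\eps$ then costs $O(\eps^{-2})$ in every dimension. General elliptic coefficients were treated by Doumbia, Oudjane and Warin \cite{DOW} and by Andersson and Kohatsu-Higa \cite{AKH}. Recently, Blanchet, Jin and Liu \cite{BJL} obtained exact samples at finite expected cost.

The method of \cite{HTT} was also put forward as a route to nonlinear PDEs. That programme has met a persistent obstacle, namely the size of the nonlinearity. The branching representation of \cite{HOTTW} needs a small maturity or a small nonlinearity, and Warin's nested variant \cite{Warin} extends its range at a rapidly growing cost. Multilevel Picard methods \cite{HJKNW,HJK} are polynomial in $d$ and $1/\eps$, but their bounds grow at least exponentially with the Lipschitz constant of the nonlinearity. Unbiased estimators of nested expectations \cite{SW} have constants that are exponential in the depth. For general control problems an exponential cost cannot be avoided \cite{CT,KMN}, because such problems contain a search for a well hidden state or action.

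Convexity rules out that kind of search, and one may hope that it removes the obstacle. Indeed, \eqref{eq:V} has polynomial complexity in three extreme cases. If $b=0$, it is a Gaussian integral. If $\sigma=0$, it is a convex minimization in $\R^d$. If $b=\sigma$, the Cole--Hopf transformation gives $V(g)=-\log\E[e^{-g(X^0_1)}]$, and log-concave functions can be integrated in polynomial time \cite{LV}.

The general case is a continuous-time multistage stochastic convex program. For such programs, the sample size bounds for scenario trees are exponential in the number of stages \cite{Shapiro,SS}. On this basis Shapiro and Nemirovski \cite{SN} argued that multistage problems are intractable. To our knowledge, the available lower bounds only concern particular methods, see e.g.\ \cite{Reaiche}. Other methods do behave differently: the recursive gradient schemes of \cite{ZJ,Cetin} avoid the exponential dependence on the number of stages, at the price of a cost exponential in a power of $1/\eps$. For explicit data, Dyer and Stougie \cite{DS} proved PSPACE-hardness when the decisions influence the law of the noise, and left the standard model open; see also \cite{HKW}.

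In this paper we prove lower bounds that hold for all randomized algorithms. Let $g$ be convex and $1$-Lipschitz with a $\kappa$-Lipschitz gradient, and set $R:=\min(\kappa,1/\eps)$. Under a natural normalization of the coefficients, the optimal number of evaluations of $g$ satisfies
\begin{equation}\label{eq:main}
\exp\Big(\frac{c\sqrt R}{\log R}\Big)\ \le\ \comp(\eps,\kappa)\ \le\ \exp\Big(C\sqrt R\,\log^2\frac1\eps\Big).
\end{equation}
Up to logarithms, $\sqrt R$ is the number of steps of Nesterov's accelerated gradient method \cite{Nesterov}. So the complexity of the stochastic problem is the exponential of the iteration count of its deterministic counterpart. We do not close the logarithmic gap in \eqref{eq:main}. The lower bound persists when a single control is added to the path-dependent problem of \cite{HTT} in dimension two. Our method also proves the two intractability statements for multistage linear programs mentioned above.

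The idea is to spread a secret over the tree of noise scenarios by iterated secret sharing \cite{Shamir79,BL}. An algorithm that reads fewer than exponentially many leaves learns nothing about it. The optimal controller knows the whole tree, and can certify the secret along the single scenario that occurs, as the prover does in the sum-check protocol \cite{LFKN}. The certificate needs only polynomially many states. Its mixed strategies therefore form a convex set of polynomial dimension, as in the linear programming form of a Markov decision problem \cite{Manne}. These ingredients are classical, as is the use of interactive proofs for the hardness of games against nature \cite{Papadimitriou,CFLS}. What is new is their combination into a convex problem with exogenous noise, and a version of the game that is conditioned well enough to give the exponent $\sqrt R$.

Section \ref{sec:control} states the results on \eqref{eq:V} and analyses the algorithm. Section \ref{sec:LP} is devoted to linear programs. The lower bounds are proved in Section \ref{sec:proofs}, which starts with a simple example showing the mechanism. Two facts of convex optimization are recalled in the Appendix.

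\section{Convex control with additive noise}\label{sec:control}

We write $|\cdot|$ for the Euclidean norm of vectors and matrices, $\|\cdot\|_{\rm op}$ for the operator norm, and $\|\cdot\|_1$ for the $\ell^1$ norm. The constants $c,C,R_0>0$ are absolute.

\subsection{The lower bound}

\begin{Assumption}\label{ass}
The coefficients $b,\sigma$ are step functions and, for some $\Lambda\ge1$,
\[
\int_0^1bb^\top(t)\,dt\le I_d,\qquad \sup_t\|b(t)\|_{\rm op}\le\Lambda,\qquad \int_0^1|\sigma(t)|^2dt\le\Lambda^2 .
\]
\end{Assumption}

The first condition fixes the unit of length: a control of unit $L^2$ norm moves the state by at most one. The parameter $\Lambda$ will enter the upper bound only through its logarithm.

For $\kappa\in[1,\infty)$, let $\Gc_\kappa$ be the class of convex $1$-Lipschitz functions on $\R^d$ with a $\kappa$-Lipschitz gradient. Let $\Gc_\infty$ be the class of all convex $1$-Lipschitz functions.

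An \emph{algorithm} knows $b$, $\sigma$ and the class, and may use unlimited computation and randomness. It learns about $g$ through \emph{queries} at adaptively chosen points. A query at $x$ returns $g(x)$ and a subgradient $Dg(x)$, given by a fixed Borel selection. The algorithm is \emph{$\eps$-accurate} on a class if, for each $g$ in the class, its output is within $\eps$ of $V(g)$ with probability at least $2/3$. Its \emph{cost} is the supremum over the class of the expected number of queries.

\begin{Theorem}\label{thm:lower}
For every $R\ge R_0$, there exist a dimension $d\le R$ and coefficients $b,\sigma$ satisfying Assumption \ref{ass} with $\Lambda=R^2$, such that every $R^{-1}$-accurate algorithm on $\Gc_R$ has cost at least
\[
\exp\big(c\sqrt R/\log R\big).
\]
Moreover, only the first coordinate of $\alpha$ acts on the state, and $\sigma(t)$ is diagonal with $\sigma(t)\ge R^{-2}I_d$.
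\end{Theorem}

The proof is given in Section \ref{sec:proof_lower}. It remains valid if a query reveals all derivatives of $g$, or even the restriction of $g$ to a small ball.

\begin{Remark}
{\rm (i) In Theorem \ref{thm:lower}, the dimension, the inverse accuracy, the size of the coefficients and the inverse ellipticity constant are all polynomial in $R$. Hence no method solves \eqref{eq:HJB} for convex $g$ at a cost polynomial in these quantities. This does not contradict \cite{HOTTW,HJK}, where the size of the nonlinearity relative to the noise is kept fixed. It shows that a polynomial dependence on that size is impossible.

(ii) Suppose that an unbiased estimator of $V(g)$ has variance at most $v$ and cost at most $q$ on $\Gc_R$. The average of $\lceil 3vR^2\rceil$ copies is $R^{-1}$-accurate, so $q\,(1+3vR^2)\ge\exp(c\sqrt R/\log R)$.}
\end{Remark}

\subsection{A branching algorithm of matching cost}

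We run Nesterov's method in the space of controls, and evaluate each iterate only where it is needed, by recursive simulation. This idea is used in discrete time in \cite{ZJ,Cetin}. Here, as in \cite{HTT}, random times replace a time grid.

\subsubsection{The algorithm}

Fix $\eps\in(0,1/2]$ and $g\in\Gc_\kappa$, and set
\[
R:=\min(\kappa,\eps^{-1}),\quad \theta:=(1+R)^{-1/2},\quad k_*:=\Big\lceil\frac2\theta\log\frac8\eps\Big\rceil,\quad N:=\Big\lceil\frac{48^2\Lambda^4}{\eps^4}\Big\rceil .
\]
For $\delta>0$, define the Moreau envelope
\begin{equation}\label{eq:Moreau}
g_\delta(x):=\min_{x'}\Big\{g(x')+\frac{|x-x'|^2}{2\delta}\Big\}.
\end{equation}
By Lemma \ref{lem:Moreau}, $g_\eps\in\Gc_R$, and $N$ queries produce a vector $\widehat D(x)$ with $|\widehat D(x)|\le1$ and $|\widehat D(x)-Dg_\eps(x)|\le2/\sqrt N$.

Given a sequence $(\eta^k)$ in a vector space, consider the recursion $x^0=z^0=0$,
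\begin{equation}\label{eq:Nesterov}
\alpha^k=\frac{x^k+\theta z^k}{1+\theta},\qquad x^{k+1}=(1-\theta^2)\alpha^k+\theta^2\eta^k,\qquad z^{k+1}=(1-\theta)z^k+\theta\eta^k .
\end{equation}
Every step is a convex combination. Therefore $\alpha^k=\sum_{j<k}c_{k,j}\eta^j$, where the weights $c_{k,j}\ge0$ depend only on $\theta$ and satisfy $\sum_jc_{k,j}\le1$.

For a continuous path $w$ and $t\in[0,1]$, we define random vectors $\chi^k(t,w)$ and $\widehat X^k(w)$ by induction on $k$.
\begin{itemize}
\item To sample $\chi^k(t,w)$, draw $j<k$ with probability $c_{k,j}$, and return $0$ with the remaining probability. If $j$ is drawn, let $w'$ equal $w$ on $[0,t]$ and continue it with an independent Brownian motion. Return $-\widehat D(\widehat X^j(w'))$.
\item To sample $\widehat X^k(w)$, draw independent uniform times $\tau_1,\dots,\tau_N$ in $[0,1]$. With independent copies $\chi^k_i$ of $\chi^k$, return
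\[
\int_0^1\sigma\,dw+\frac1N\sum_{i=1}^Nbb^\top(\tau_i)\,\chi^k_i(\tau_i,w).
\]
\end{itemize}
Only finitely many values of each path are used, and they can be drawn on demand by Brownian bridge interpolation. Finally, take another uniform time $\tau$ and two further copies $\chi',\chi''$ of $\chi^{k_*}$. Let $\widehat V$ be the average of $N$ independent copies of
\[
\psi:=g\big(\widehat X^{k_*}(W)\big)+\frac12\,\big(b(\tau)^\top\chi'(\tau,W)\big)\cdot\big(b(\tau)^\top\chi''(\tau,W)\big).
\]

\subsubsection{The error and the cost}

\begin{Theorem}\label{thm:upper}
Let Assumption \ref{ass} hold and $g\in\Gc_\kappa$. Then $\E|\widehat V-V(g)|^2\le\eps^2$, and $\widehat V$ uses at most $\exp\big(C\sqrt R\log^2(\Lambda/\eps)\big)$ queries, whatever the dimension.
\end{Theorem}

\begin{proof}
(i) Equip the controls with the Hilbert norm $\|\alpha\|^2=\E\int_0^1|\alpha_t|^2dt$. By Assumption \ref{ass}, the operator $\Bc\alpha:=\int_0^1b\alpha\,dt$, with values in $L^2(\P)$, has norm at most one. So does its adjoint $(\Bc^*Z)_t=b(t)^\top\E[Z|\Fc_t]$. Let $J_\eps$ be the functional $J$ with $g_\eps$ in place of $g$. It is $1$-strongly convex, its gradient
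\[
\nabla J_\eps(\alpha)=\alpha+\Bc^*Dg_\eps(X_1^\alpha)
\]
is $\theta^{-2}$-Lipschitz, and $\|\nabla J_\eps(0)\|\le1$.

(ii) Define $\alpha^k_t:=b(t)^\top\E[\chi^k(t,W)|W]$. This is a control, since $\chi^k(t,w)$ depends on $w$ only through its restriction to $[0,t]$. Given $W$, the $N$ summands in $\widehat X^k(W)$ are i.i.d., bounded by $\Lambda^2$, and have mean $\Bc\alpha^k$. Hence
\begin{equation}\label{eq:Xhat}
\E\big|\widehat X^k(W)-X_1^{\alpha^k}\big|^2\le\Lambda^4/N .
\end{equation}
The path $w'$ is drawn from the conditional law of $W$ given $\Fc_t$. Thus $\alpha^k=\sum_{j<k}c_{k,j}\eta^j$ with $\eta^j:=-\Bc^*\widehat D(\widehat X^j(W))$, which means that $(\alpha^k)$ follows \eqref{eq:Nesterov}. By \eqref{eq:Xhat},
\[
\|\eta^k-\alpha^k+\nabla J_\eps(\alpha^k)\|=\big\|\Bc^*\big[Dg_\eps(X_1^{\alpha^k})-\widehat D(\widehat X^k(W))\big]\big\|\le\frac{R\Lambda^2+2}{\sqrt N}\le\frac\eps{16}.
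\]
Since $\theta^{-2}\le2/\eps$, Lemma \ref{lem:Nesterov} gives $J_\eps(\alpha^{k_*})-\min J_\eps\le\eps/8$. As $g-\eps/2\le g_\eps\le g$, we obtain $0\le J(\alpha^{k_*})-V(g)\le5\eps/8$.

(iii) The second term of $\psi$ has mean $\frac12\|\alpha^{k_*}\|^2$. So \eqref{eq:Xhat} yields $|\E\psi-J(\alpha^{k_*})|\le\Lambda^2/\sqrt N$. Also, $\psi-g(0)$ has $L^2$ norm at most $3\Lambda^2$. The root mean square error of $\widehat V$ is therefore at most $5\eps/8+4\Lambda^2/\sqrt N\le\eps$.

(iv) Let $q_k$ be the maximal number of queries made by $\chi^j$ for $j\le k$. Then $q_0=0$ and $q_k\le N+Nq_{k-1}$, so $q_k\le2N^k$. The total for $\widehat V$ is at most $N^{k_*+3}$.
\end{proof}

Let $\comp(\eps,\kappa)$ be the least cost of an $\eps$-accurate algorithm on $\Gc_\kappa$, in the worst case over all $d$ and all $b,\sigma$ satisfying Assumption \ref{ass} with $\Lambda=\eps^{-2}$. We apply Theorem \ref{thm:lower}, and Theorem \ref{thm:upper} with $\eps/2$ together with Chebyshev's inequality.

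\begin{Corollary}
The bounds \eqref{eq:main} hold whenever $\min(\kappa,1/\eps)\ge R_0$. In particular, for convex Lipschitz costs,
\[
\comp(\eps,\infty)=\exp\big(\eps^{-1/2+o(1)}\big)\quad\text{as }\eps\to0 .
\]
\end{Corollary}

\subsection{The path-dependent case}

If the cost depends on the path at finitely many dates, as in \cite{HTT}, then constant coefficients and two coordinates suffice. Let $(W^1,W^2)$ be a planar Brownian motion and $\alpha$ a scalar control. Set
\[
Z^1_t:=\int_0^t\alpha_s\,ds+W^1_t,\qquad Z^2_t:=W^2_t,
\]
and, for a function $\tilde g$ on $\R^{2n}$,
\[
\widetilde V(\tilde g):=\inf_\alpha\E\Big[\tilde g\big(Z_{1/n},Z_{2/n},\dots,Z_1\big)+\frac12\int_0^1\alpha_t^2\,dt\Big].
\]

\begin{Theorem}\label{thm:path}
For every $R\ge R_0$ there is $n\le R$ with the following property. Every algorithm that is $1$-accurate for $\widetilde V$, on the convex functions $\tilde g$ such that $\tilde g$ and $D\tilde g$ are $R^9$-Lipschitz, has cost at least $\exp(c\sqrt R/\log R)$.
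\end{Theorem}

If neither coordinate is controlled, plain Monte Carlo has polynomial cost. If both are controlled, the Cole--Hopf formula and \cite{LV} again give polynomial cost. The difficulty appears when exactly one of them is controlled.

\section{Multistage stochastic linear programs}\label{sec:LP}

Let $\xi_1,\dots,\xi_K$ be i.i.d.\ with finitely many values, and call $\xi=(\xi_1,\dots,\xi_K)$ a scenario. At stage $k=0,\dots,K$ one chooses $x_k\in[0,1]^p$ as a function of $(\xi_1,\dots,\xi_k)$. With $x_{-1}:=0$, the problem is
\begin{equation}\label{eq:LP}
\val:=\max\ \E\big[c(\xi)\cdot x_K\big]\quad\text{subject to}\quad A_kx_k+B_kx_{k-1}\le a_k,\quad k=0,\dots,K .
\end{equation}
The data $(A_k,B_k,a_k)$ are functions of $\xi_k$, and are deterministic for $k=0$. We call the program \emph{regular} if two conditions hold. First, it has relatively complete recourse: stage $0$ is feasible, and feasible decisions can be continued whatever the next value of the noise. Second, $0\le c(\xi)\cdot x_K\le1$ for all feasible decisions.

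\subsection{Black-box data}

Here the algorithm knows the constraints and the law of $\xi$. A query returns $c(\xi)$ for a scenario of its choice. This access is at least as strong as the conditional sampling used in \cite{SN,SS}.

\begin{Theorem}\label{thm:LP}
For every $K\ge1$, there is a family of regular programs with $p\le300K^2$ and entries in $\{0,\pm1\}$, differing only in $c$, on which every $\frac13$-accurate algorithm has cost at least $2^K/3$.
\end{Theorem}

These programs have fewer than $(16K)^K$ scenarios. So no method improves on reading the whole scenario tree by more than a logarithmic factor in the exponent.

\subsection{Explicit data}

The difficulty does not come from hiding the data in an oracle.

\begin{Theorem}\label{thm:PSPACE}
Consider regular programs in which $\xi_k$ is a vector of independent fair bits, $A_k,B_k,c$ are deterministic, and $a_k$ is affine in $\xi_k$, all with explicitly given integer entries. It is PSPACE-hard to distinguish $\val=1$ from $\val\le1/8$.
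\end{Theorem}

\section{Proofs}\label{sec:proofs}

\subsection{A toy example}

We first prove Theorem \ref{thm:LP}, where no geometry is involved. Its two lemmas are used again later.

Consider a finite rooted tree with all leaves at depth $h$, whose nodes carry labels in a finite set. The root label is given, and the other labels are drawn level by level. Given the labels down to some depth, the families of children of the nodes at that depth are labelled independently. The law for each family depends only on the parent and its label. We say that the labelling \emph{hides} if the label of each single child is uniformly distributed, whatever the label of its parent.

\begin{Lemma}\label{lem:hide}
Suppose that the labelling hides. Let a randomized algorithm read leaf labels adaptively. Assume that it answers yes with probability at least $2/3$ when the root label is $a$, and with probability at most $1/3$ when the root label is $a'$. Then, for some labelling with root label $a$, it reads at least $2^h/3$ labels on average.
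\end{Lemma}

\begin{proof}
(i) We claim that, for any fixed set $A$ of fewer than $2^h$ leaves, the joint law of their labels does not depend on the root label. For $h=0$ the set is empty. For $h\ge1$, at most one child $u$ of the root has $2^{h-1}$ or more elements of $A$ in its subtree. Given the labels of the children, the subtrees are independent. By induction, the conditional law of the labels in $A$ depends at most on the label of $u$. That label is uniform whatever the root label, which proves the claim.

(ii) Fix the internal randomness of the algorithm. A given transcript then occurs exactly when the leaves it lists carry the labels it lists. By (i), the probability of answering yes after fewer than $2^h$ reads is the same under $a$ and $a'$. Hence it is at most $1/3$. Under $a$, the algorithm therefore makes at least $2^h$ reads with probability at least $1/3$.
\end{proof}

Next, let $\Pc$ be the set of polynomials of degree at most $D$ over the field $\F_q$, and let the $\xi_k$ be uniform on a subset $\Xi\subset\F_q$. Attach a value $s_u\in\F_q$ to each history $u\in\Xi^k$, $k\le K$. For $k<K$, attach also a polynomial $P_u\in\Pc$ and a surjection $O_u:\Pc\to\F_q$, such that
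\begin{equation}\label{eq:consistent}
O_u(P_u)=s_u,\qquad P_u(r)=s_{ur}\quad\text{for all }r\in\Xi .
\end{equation}
The decisions at stage $k$ are nonnegative vectors $\pi_k$ on $\F_q$ and, for $k<K$, $\mu_k$ on $\Pc$. One may think of $\pi_k$ as a mixed claim about $s_u$, and of $\mu_k$ as its justification. Let $\pi_0$ be the unit mass at an initial claim $\bar s$. With $u=(\xi_1,\dots,\xi_k)$, we require for all $s\in\F_q$ and $k<K$ that
\begin{equation}\label{eq:flow}
\sum_{P:\,O_u(P)=s}\mu_k(P)=\pi_k(s),\qquad \pi_{k+1}(s)=\sum_{P:\,P(\xi_{k+1})=s}\mu_k(P).
\end{equation}
The objective is to maximize $\E[\pi_K(s_\xi)]$.

\begin{Lemma}\label{lem:claims}
This program is regular. Its value is $1$ if $\bar s=s_\emptyset$, and at most $DK/\#\Xi$ otherwise.
\end{Lemma}

\begin{proof}
All $\pi_k$ and $\mu_k$ are probability vectors, and the surjectivity of $O_u$ gives relatively complete recourse. If $\bar s=s_\emptyset$, let $\mu_k$ be the unit mass at $P_u$. By \eqref{eq:consistent}, this achieves the value $1$.

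A polynomial $P\ne P_u$ in $\Pc$ agrees with $P_u$ at no more than $D$ points. So any feasible policy satisfies
\[
\E\big[\pi_{k+1}(s_{u\xi_{k+1}})\,\big|\,u\big]=\sum_P\mu_k(P)\,\P\big[P(\xi_{k+1})=P_u(\xi_{k+1})\,\big|\,u\big]\le\mu_k(P_u)+\frac D{\#\Xi}.
\]
Moreover $\mu_k(P_u)\le\pi_k(s_u)$. If $\bar s\neq s_\emptyset$, then $\pi_0(s_\emptyset)=0$, and we conclude by summing over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LP}]
Choose a prime $q$ with $8K<q\le16K$. Take $D=1$, $\Xi=\F_q\setminus\{0\}$, $O_u(P)=P(0)$ and $\bar s=0$. Then $p=q^2+q\le300K^2$.

Given $s_\emptyset\in\{0,1\}$, draw independent uniform slopes $\beta_u\in\F_q$, and set
\[
P_u(r):=s_u+\beta_ur,\qquad s_{ur}:=P_u(r).
\]
Since $r\ne0$, this labelling hides. The constraints \eqref{eq:flow} do not involve the labels, and a query reveals one leaf label. By Lemma \ref{lem:claims}, the value is $1$ if $s_\emptyset=0$, and at most $1/8$ if $s_\emptyset=1$. A $\frac13$-accurate algorithm distinguishes the two cases, and Lemma \ref{lem:hide} applies with $h=K$.
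\end{proof}

The sums in \eqref{eq:flow} have $q$ terms. Enforcing them by Euclidean penalties would lose a power of $q$ in the smoothness constant. The sharp exponent needs a game in which each constraint involves a bounded number of variables.

\subsection{A game with well-conditioned rounds}\label{sec:game}

Let $R$ be large, and set
\[
m:=\big\lfloor\log_2(\sqrt R/2)\big\rfloor,\quad M:=2^m,\quad h:=\Big\lfloor\frac M{16m}\Big\rfloor,\quad K:=mh,\quad d:=K(M+m).
\]
Then
\begin{equation}\label{eq:sizes}
h\ge\frac{c\sqrt R}{\log R},\qquad m\le K\le\frac M{16}\le\frac{\sqrt R}{32},\qquad d\le R .
\end{equation}

Let $\V:=\F_2^m$. A scenario is a sequence $\rho=(\rho_1,\dots,\rho_K)\in\V^K$, whose $K$ rounds are grouped into $h$ consecutive blocks of length $m$. We turn $\rho$ into \emph{directions} $r_1,\dots,r_K\in\V$. Let $U_k$ be the span of the directions preceding $r_k$ in its block, and let $\bar u_k$ be the first vector outside $U_k$ in some fixed order. Put $r_k:=\rho_k$ if $\rho_k\notin U_k$, and $r_k:=\rho_k+\bar u_k$ otherwise. Then:
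\begin{itemize}
\item[(D1)] the directions of each block form a basis of $\V$;
\item[(D2)] given $\rho_1,\dots,\rho_{k-1}$, each value of $r_k$ comes from at most two values of $\rho_k$.
\end{itemize}

Fix a root label $v_0\in\V$, and a bit $\beta(\rho_1,\dots,\rho_k)\in\F_2$ for each nonempty history. The label of that history is
\begin{equation}\label{eq:labels}
v_k:=v_{k-1}+\beta(\rho_1,\dots,\rho_k)\,r_k .
\end{equation}
Suppose that the bits are independent and fair. By (D1), along any one block, $v_{(j+1)m}-v_{jm}$ is uniform on $\V$. Hence \emph{the labelling hides on the tree of height $h$ formed by the histories whose length is a multiple of $m$}.

The player announces vectors $x=(x_1,\dots,x_K)\in(\R^\V)^K$, and $x_0$ is the unit mass at $0\in\V$. The loss in scenario $\rho$ is
\begin{equation}\label{eq:phi}
\phi_\rho(x):=-x_K(v_K)+\sum_{k=1}^K\Big(\max_{v\in\V}\big[x_k(v)-x_{k-1}(v)-x_{k-1}(v+r_k)\big]+\frac2M\|x_{k-1}\|_1\Big).
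\end{equation}
This function is convex, and it involves the labels only through the leaf label $v_K$. Each $x_k$ enters at most three terms, with Lipschitz constants at most $1$, $2$ and $1$. Also $\phi_\rho(0)=2/M$. Therefore
\begin{equation}\label{eq:phiLip}
|\phi_\rho(x)-\phi_\rho(x')|\le4\sqrt K\,|x-x'|,\qquad|\phi_\rho(x)|\le\ell(x):=4\sqrt K\,|x|+1 .
\end{equation}

\begin{Lemma}\label{lem:game}
Fix the labels and a filtration $(\Hc_k)_{0\le k\le K}$. Let $\rho_k$ be uniform on $\V$, $\Hc_k$-measurable and independent of $\Hc_{k-1}$.

{\rm(i)} If $v_0\ne0$, then $\E[\phi_\rho(x)]\ge0$ for all integrable $\Hc_k$-measurable vectors $x_k$.

{\rm(ii)} If $v_0=0$ and each $x_k$ is the unit mass at $v_k$, then $\phi_\rho(x)\le-7/8$ for all $\rho$.
\end{Lemma}

\begin{proof}
(i) Take $v=v_k$ in the maximum in \eqref{eq:phi}. By \eqref{eq:labels}, the pairs $\{v_k,v_k+r_k\}$ and $\{v_{k-1},v_{k-1}+r_k\}$ coincide. So the maximum is at least
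\[
x_k(v_k)-x_{k-1}(v_{k-1})-x_{k-1}(v_{k-1}+r_k).
\]
Summing over $k$ and using $x_0(v_0)=0$, we get
\[
\phi_\rho(x)\ge\sum_{k=1}^K\Big(\frac2M\|x_{k-1}\|_1-x_{k-1}(v_{k-1}+r_k)\Big).
\]
Both $x_{k-1}$ and $v_{k-1}$ are $\Hc_{k-1}$-measurable. By (D2), $\P[r_k=v\,|\,\Hc_{k-1}]\le2/M$ for every $v$. Thus each term has nonnegative expectation.

(ii) Since $v_{k-1}\in\{v_k,v_k+r_k\}$, each maximum equals $0$. Hence $\phi_\rho(x)=-1+2K/M\le-7/8$.
\end{proof}

\subsection{A jointly convex cost}

We now merge the functions $\phi_\rho$ into one convex function, in such a way that a query sees a single leaf. Identify a scenario $\rho$ with a sign vector $e_\rho\in\{-1,1\}^{mK}$, bit by bit. For $y\in\R^{mK}$, let $\rho(y)$ be the scenario given by the signs of $y$, with $0$ counted as positive. Set $S:=10K$ and
\[
T_\rho(x,y):=\phi_\rho(x)+e_\rho\cdot y,\qquad B(x,y):=\sum_i\max(|y_i|,2S)+\ell(x)-S,
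\]
\[
G:=\max\Big(B,\ \max_\rho T_\rho\Big).
\]
The function $G$ is convex in $(x,y)$, and $B$ does not depend on the labels. By \eqref{eq:phiLip},
\begin{equation}\label{eq:GLip}
|G(x,y)-G(x',y')|\le4\sqrt K\,|x-x'|+\sqrt{mK}\,|y-y'| .
\end{equation}

If $T_\rho\ge B$ at $(x,y)$, then $\phi_\rho\le\ell$ gives $\sum_i[\max(|y_i|,2S)-e_{\rho,i}y_i]\le S$. All terms of this sum are nonnegative, so
\begin{equation}\label{eq:local}
T_\rho(x,y)\ge B(x,y)\quad\Longrightarrow\quad e_{\rho,i}\,y_i\ge S\ \text{ for all }i .
\end{equation}
In particular, $G=\max(B,T_{\rho(y)})$ at every point. If $|x|\le\sqrt K$, then $2\ell(x)\le S$, and so $\ell(x)-S\le\phi_{\rho(y)}(x)$. We deduce that
\begin{equation}\label{eq:sandwich}
0\ \le\ G(x,y)-\phi_{\rho(y)}(x)-\|y\|_1\ \le\ \sum_i(2S-|y_i|)^+ .
\end{equation}
The left inequality holds for all $x$, and the right one for $|x|\le\sqrt K$.

It remains to rescale and smooth. Set
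\[
\gamma:=\frac1{100K^2},\qquad\lambda:=\frac1{20K^{3/2}},\qquad\delta:=\frac\gamma4,\qquad s:=16mKS^2,
\]
and $\bar s:=\lambda\sqrt m\,s=80(mK)^{3/2}$. Write the points of $\R^d$ as $\zeta=(w_1,z_1,\dots,w_K,z_K)$, with $w_k\in\R^m$ and $z_k\in\R^\V$. Define
\[
f(\zeta):=\gamma\,G\Big(\frac z\lambda,\frac w{\lambda\sqrt m}\Big),\qquad g:=f_\delta ,
\]
where $f_\delta$ is the envelope \eqref{eq:Moreau}. Finally, let $A:=mKs\sqrt{2/\pi}$, a constant that does not depend on the labels.

\begin{Proposition}\label{prop:cost}
{\rm(i)} The function $g$ belongs to $\Gc_R$. Its restriction to the ball of radius $\delta$ about $\zeta$ is determined by the label of the single leaf $\rho(w)$.

\noindent Suppose further that $w_k$ has law $N(0,\bar s^2I_m)$, is $\Hc_k$-measurable, and is independent of $\Hc_{k-1}$.

{\rm(ii)} If $v_0\ne0$, then $\E[g(\zeta)]\ge\gamma(A-1/8)$ for all integrable $\Hc_k$-measurable $z_k$.

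{\rm(iii)} If $v_0=0$, there are functions $z_k$ of $(w_1,\dots,w_k)$ such that
\[
\E\big[g(\zeta)+\tfrac12|z|^2\big]\le\gamma(A-5/8).
\]
\end{Proposition}

\begin{proof}
(i) By \eqref{eq:GLip}, $f$ is Lipschitz with constant $\gamma\sqrt{17K}/\lambda<1$. Since $1/\delta=400K^2\le R$, Lemma \ref{lem:Moreau} gives $g\in\Gc_R$ and
\begin{equation}\label{eq:fg}
f-\gamma/8\le g\le f .
\end{equation}
By the same lemma, the restriction of $g$ to the ball of radius $\delta$ about $\zeta$ is determined by the restriction of $f$ to the ball of radius $2\delta$. On the latter ball, $y=w/(\lambda\sqrt m)$ moves by at most $2\delta/\lambda<S$. By \eqref{eq:local}, the only $T_\rho$ that can reach $B$ there is $T_{\rho(w)}$.

(ii) The coordinates of $y=w/(\lambda\sqrt m)$ are i.i.d.\ $N(0,s^2)$. So $\E\|y\|_1=A$, and $\rho(y)$ satisfies the hypothesis of Lemma \ref{lem:game}. Now combine part (i) of that lemma, the left inequality in \eqref{eq:sandwich}, and \eqref{eq:fg}.

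(iii) Take $z=\lambda x$, with $x$ as in Lemma \ref{lem:game}(ii). Then $|x|=\sqrt K$ and $\frac12|z|^2=\gamma/8$. Bounding the Gaussian density by its maximum,
\[
\E\sum_i(2S-|y_i|)^+\le mK\,\frac{(2S)^2}{s\sqrt{2\pi}}\le\frac18 .
\]
By \eqref{eq:sandwich} and \eqref{eq:fg}, $\E[g(\zeta)]\le\gamma(A-7/8+1/8)$. Adding $\gamma/8$ gives the claim.
\end{proof}

\subsection{Proof of Theorems \ref{thm:lower} and \ref{thm:path}}\label{sec:proof_lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(i) Let $\nu:=R^{-2}$, let $(\mathbf e_i)$ be the canonical basis of $\R^d$, and let $\mathcal I_i:=[(i-1)/d,i/d)$. For $t\in\mathcal I_i$, set
\[
\begin{array}{lll}
b(t):=\sqrt d\,\mathbf e_i\mathbf e_1^\top,&\sigma(t):=\nu I_d,&\text{if $i$ is a $z$-coordinate},\\[1mm]
b(t):=0,&\sigma(t):=\nu I_d+\bar s\sqrt d\,\mathbf e_i\mathbf e_i^\top,&\text{if $i$ is a $w$-coordinate}.
\end{array}
\]
Then $\int_0^1bb^\top dt\le I_d$ and $\|b\|_{\rm op}\le\sqrt d$. The $L^2$ norm of $|\sigma|$ is at most $\nu\sqrt d+80m^2K^2$, which is at most $R^2$ by \eqref{eq:sizes}. So Assumption \ref{ass} holds with $\Lambda=R^2$.

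(ii) We have $X^\alpha_1=\zeta+\nu W_1$, where
\[
\zeta_i=\sqrt d\int_{\mathcal I_i}\alpha^1_t\,dt\qquad\text{or}\qquad\zeta_i=\bar s\sqrt d\,\big(W^i_{i/d}-W^i_{(i-1)/d}\big),
\]
according to the type of $i$. With $\Hc_k:=\Fc_{k/K}$, the hypotheses of Proposition \ref{prop:cost} hold for every control. Since $g$ is $1$-Lipschitz, the term $\nu W_1$ changes the expected cost by at most $\nu\sqrt d\le\gamma/16$. Hence
\begin{equation}\label{eq:no}
V(g)\ge\gamma(A-3/16)\qquad\text{if }v_0\ne0 .
\end{equation}

If $v_0=0$, take $z$ from Proposition \ref{prop:cost}(iii). Use the control $\alpha_t=\sqrt d\,\zeta_i\mathbf e_1$ on $\mathcal I_i$ for each $z$-coordinate $i$, and $\alpha_t=0$ otherwise. It is adapted, because $w_k$ is observed before the intervals of $z_k$ begin. It produces $z$, and $\int_0^1|\alpha_t|^2dt=|z|^2$. Hence
\begin{equation}\label{eq:yes}
V(g)\le\gamma(A-9/16)\qquad\text{if }v_0=0 .
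\end{equation}

(iii) The gap between \eqref{eq:no} and \eqref{eq:yes} is $3\gamma/8$, which exceeds $2/R$ by \eqref{eq:sizes}. So an $R^{-1}$-accurate algorithm decides whether $v_0=0$ with probability at least $2/3$, for every choice of the bits $\beta$. By Proposition \ref{prop:cost}(i), each of its queries can be answered by reading one leaf label. Draw the bits independently and fairly, and apply Lemma \ref{lem:hide} to the tree of height $h$ from Section \ref{sec:game}. The cost is at least $2^h/3$, and \eqref{eq:sizes} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Take $n=d$ and $\nu=R^{-2}$. Let $L:\R^{2n}\to\R^d$ be the linear map whose $i$-th coordinate is
\[
\nu\sqrt d\,\big(Z^1_{i/d}-Z^1_{(i-1)/d}\big)\qquad\text{or}\qquad\bar s\sqrt d\,\big(Z^2_{i/d}-Z^2_{(i-1)/d}\big),
\]
according to whether $i$ is a $z$-coordinate or a $w$-coordinate, with $Z_0=0$. By \eqref{eq:sizes}, $\|L\|_{\rm op}\le R^2$. So $\tilde g:=\nu^{-2}g\circ L$ is convex, and $\tilde g$ and $D\tilde g$ are $R^9$-Lipschitz.

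Write the control as $\alpha=a/\nu$. Then
\[
\nu^2\,\widetilde V(\tilde g)=\inf_a\E\Big[g(\zeta+\zeta')+\frac12\int_0^1a_t^2\,dt\Big].
\]
Here $\zeta$ is as in the previous proof, with $a$ in place of $\alpha^1$ and $W^2$ in place of $W^i$. The vector $\zeta'$ collects the contributions of $W^1$ and satisfies $\E|\zeta'|\le\nu\sqrt d$. Thus $\nu^2\widetilde V(\tilde g)$ obeys \eqref{eq:no} and \eqref{eq:yes}. A query to $\tilde g$ is answered by one query to $g$, and $\nu^2\le1/R$. Step (iii) above now applies unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{thm:PSPACE}}

(i) We reduce from the PSPACE-complete problem of deciding a quantified Boolean formula $Q_1y_1\cdots Q_ny_n\,\varphi$, with $\varphi$ in conjunctive normal form \cite{SM}. We may assume that each variable occurs at most three times. To arrange this, replace the occurrences of a variable $y$ by innermost existential copies $y^1,\dots,y^j$, and add the clauses expressing $y\Rightarrow y^1\Rightarrow\dots\Rightarrow y^j\Rightarrow y$.

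(ii) We recall Shen's form \cite{Shen} of Shamir's protocol \cite{Shamir92}. Let $K:=n(n+3)/2$, and let $q$ be a power of two with $24K\le q<48K$. Over $\F_q$, define
\[
F:=\prod_{\text{clauses}}\Big(1-\prod_{\text{literals }l}(1-l)\Big),
\]
where $l$ stands for $y_i$ or $1-y_i$. Then $F$ agrees with $\varphi$ on Boolean points, and has degree at most three in each variable. For a polynomial $H$, let $H^0,H^1$ be its restrictions to $y_i=0$ and $y_i=1$, and set
\begin{equation}\label{eq:ops}
\forall_iH:=H^0H^1,\qquad\exists_iH:=1-(1-H^0)(1-H^1),\qquad L_iH:=(1-y_i)H^0+y_iH^1 .
\end{equation}
The expression $Q_1L_1\,Q_2L_1L_2\cdots Q_nL_1\cdots L_nF$ contains $K$ operators. It equals $1$ if the formula is true and $0$ otherwise. Let $F_k$ be the polynomial obtained by deleting its first $k$ operators. Each quantifier acts on a multilinear polynomial, so every $F_k$ has degree at most three in each variable.

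Let $\Xi:=\F_q$, so that $\xi_k$ consists of $\log_2q$ fair bits. In round $k$, assign the value $\xi_k$ to the variable of the $k$-th operator, overwriting any earlier value. For a history $u$ of length $k$, let $s_u$ be the value of $F_k$ at the current assignment.

For $k<K$, let $y_i$ be the variable of the next operator. Let $P_u$ be $F_{k+1}$ as a polynomial in $y_i$, with the other variables at their current values. Define $O_u(P)$ by the corresponding formula in \eqref{eq:ops}, with $H^0=P(0)$, $H^1=P(1)$ and, for $L_i$, the current value of $y_i$. Each $O_u$ is onto, and \eqref{eq:consistent} holds. Apply Lemma \ref{lem:claims} with $D=3$ and initial claim $1$. The program \eqref{eq:flow} is regular, and its value is $1$ if the formula is true and at most $3K/q\le1/8$ otherwise. It has at most $q^4+q$ variables per stage.

(iii) It remains to move the randomness to the right-hand side. The coefficients of the program are the indicators of the events $O_u(P)=s$, $P(\xi_k)=s$ and $s_\xi=s$. Since $F_K=F$ is explicit, they are computed from the bits observed so far by Boolean circuits that can be built in polynomial time.

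At each stage, add variables equal to the new bits, copies of the old bits, and one variable for each gate. A negation is a linear equation. If $a\in\{0,1\}$ and $a'\in[0,1]$, the constraints
\[
0\le a''\le a,\qquad a''\le a',\qquad a''\ge a+a'-1
\]
have the unique solution $a''=aa'$. They express the conjunction gates, and also the product of each random coefficient with its decision variable. All added variables are uniquely determined, so the value and the regularity are unchanged. The resulting program has polynomial size and the required form. \qed

\appendix
\section{Appendix}

Both lemmas are standard; see \cite{Nesterov} and, for inexact gradients, \cite{SLB}. We include short proofs.

\begin{Lemma}\label{lem:Moreau}
Let $g\in\Gc_\kappa$ and $\delta\in(0,1]$.

{\rm(i)} The minimum in \eqref{eq:Moreau} is attained within distance $\delta$ of $x$. Moreover, $g-\delta/2\le g_\delta\le g$ and $g_\delta\in\Gc_{\min(\kappa,1/\delta)}$.

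{\rm(ii)} Let $p_0:=0$ and $p_{i+1}:=\big(ip_i+Dg(x-\delta p_i)\big)/(i+1)$. Then $|p_N|\le1$ and $|p_N-Dg_\delta(x)|\le2/\sqrt N$.
\end{Lemma}

\begin{proof}
(i) The minimizer is $x-\delta p$, where $p:=Dg_\delta(x)$ is a subgradient of $g$ at $x-\delta p$. So $|p|\le1$. The lower bound on $g_\delta$ follows from $g(x')\ge g(x)-|x-x'|$. The convex conjugate of $g_\delta$ is $g^*+\frac\delta2|\cdot|^2$, which is $(\delta+1/\kappa)$-strongly convex. This gives the Lipschitz constant of $Dg_\delta$.

(ii) The vector $p_N$ is an average of subgradients, so $|p_N|\le1$. Monotonicity of the subdifferential gives $(Dg(x-\delta p_i)-p)\cdot(p_i-p)\le0$. Hence $(i+1)^2|p_{i+1}-p|^2\le i^2|p_i-p|^2+4$, and we sum over $i$.
\end{proof}

\begin{Lemma}\label{lem:Nesterov}
Let $J$ be a $1$-strongly convex function on a Hilbert space, with $\theta^{-2}$-Lipschitz gradient and $\|\nabla J(0)\|\le1$. Suppose that \eqref{eq:Nesterov} holds, with $\|\eta^k-\alpha^k+\nabla J(\alpha^k)\|\le\Delta$ for all $k$. Then
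\[
J(\alpha^k)-\min J\le\theta^{-2}\big(e^{-k\theta/2}+2\Delta\big)^2 .
\]
\end{Lemma}

\begin{proof}
After a translation, we may assume that $J$ has minimum $0$, attained at the origin. Put $\Phi(x,z):=J(x)+\frac12\|z\|^2$. Strong convexity and the bound on the initial gradient give $\Phi(x^0,z^0)\le1$.

Consider first an exact step from $(x,z)$ to $(x^+,z^+)$, that is, $\eta=\alpha-G$ with $G:=\nabla J(\alpha)$. Let $\omega:=(1-\theta)z+\theta\alpha$, so that $\theta\omega=\alpha-(1-\theta)x$. We have the three inequalities
\[
J(x^+)\le J(\alpha)-\tfrac{\theta^2}2\|G\|^2,\qquad J(\alpha)\le J(x)+\langle G,\alpha-x\rangle,\qquad J(\alpha)\le\langle G,\alpha\rangle-\tfrac12\|\alpha\|^2 .
\]
Combining them with weights $1$, $1-\theta$ and $\theta$, we obtain
\[
J(x^+)\le(1-\theta)J(x)+\theta\langle G,\omega\rangle-\tfrac\theta2\|\alpha\|^2-\tfrac{\theta^2}2\|G\|^2 .
\]
Since $z^+=\omega-\theta G$ and $\|\cdot\|^2$ is convex,
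\[
\tfrac12\|z^+\|^2\le\tfrac{1-\theta}2\|z\|^2+\tfrac\theta2\|\alpha\|^2-\theta\langle G,\omega\rangle+\tfrac{\theta^2}2\|G\|^2 .
\]
Adding these gives $\Phi(x^+,z^+)\le(1-\theta)\Phi(x,z)$.

An error of size $\Delta$ in $\eta$ moves $x^+$ by $\theta^2\Delta$ and $z^+$ by $\theta\Delta$. Since $\|\nabla J\|^2\le2\theta^{-2}J$, the function $\sqrt J$ is $(\sqrt2\,\theta)^{-1}$-Lipschitz. So $\sqrt\Phi$ changes by at most $\theta\Delta$. Writing $\Phi_k:=\Phi(x^k,z^k)$, we get
\[
\sqrt{\Phi_{k+1}}\le(1-\theta/2)\sqrt{\Phi_k}+\theta\Delta,\qquad\text{hence}\qquad\sqrt{\Phi_k}\le e^{-k\theta/2}+2\Delta .
\]
Finally, $\|x^k\|^2$ and $\|z^k\|^2$ are at most $2\Phi_k$, and therefore so is $\|\alpha^k\|^2$. Thus $J(\alpha^k)\le\frac12\theta^{-2}\|\alpha^k\|^2\le\theta^{-2}\Phi_k$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AKH} P. Andersson and A. Kohatsu-Higa, Unbiased simulation of stochastic differential equations using parametrix expansions, \emph{Bernoulli} 23 (2017), 2028--2057.

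\bibitem{BL} J. Benaloh and J. Leichter, Generalized secret sharing and monotone functions, \emph{CRYPTO '88}, LNCS 403, 27--35.

\bibitem{BJL} J. Blanchet, J. Jin and H. Liu, Exact simulation of multivariate diffusions and bridges, arXiv:2610.11330, 2026.

\bibitem{Cetin} S. Cetin et al., Online stochastic packing with general correlations, preprint, 2025.

\bibitem{CT} C.-S. Chow and J. N. Tsitsiklis, The complexity of dynamic programming, \emph{J. Complexity} 5 (1989), 466--488.

\bibitem{CFLS} A. Condon, J. Feigenbaum, C. Lund and P. Shor, Random debaters and the hardness of approximating stochastic functions, \emph{SIAM J. Comput.} 26 (1997), 369--400.

\bibitem{DOW} M. Doumbia, N. Oudjane and X. Warin, Unbiased Monte Carlo estimate of stochastic differential equations expectations, \emph{ESAIM Probab. Stat.} 21 (2017), 56--87.

\bibitem{DS} M. Dyer and L. Stougie, Computational complexity of stochastic programming problems, \emph{Math. Program.} 106 (2006), 423--432.

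\bibitem{HKW} G. A. Hanasusanto, D. Kuhn and W. Wiesemann, A comment on ``Computational complexity of stochastic programming problems'', \emph{Math. Program.} 159 (2016), 557--569.

\bibitem{HOTTW} P. Henry-Labord\`ere, N. Oudjane, X. Tan, N. Touzi and X. Warin, Branching diffusion representation of semilinear PDEs and Monte Carlo approximation, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019), 184--210.

\bibitem{HTT} P. Henry-Labord\`ere, X. Tan and N. Touzi, Unbiased simulation of stochastic differential equations, \emph{Ann. Appl. Probab.} 27 (2017), 3305--3341.

\bibitem{HJK} M. Hutzenthaler, A. Jentzen and T. Kruse, Overcoming the curse of dimensionality in the numerical approximation of parabolic partial differential equations with gradient-dependent nonlinearities, \emph{Found. Comput. Math.} 22 (2022), 905--966.

\bibitem{HJKNW} M. Hutzenthaler, A. Jentzen, T. Kruse, T. A. Nguyen and P. von Wurstemberger, Overcoming the curse of dimensionality in the numerical approximation of semilinear parabolic partial differential equations, \emph{Proc. R. Soc. A} 476 (2020), 20190630.

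\bibitem{KMN} M. Kearns, Y. Mansour and A. Y. Ng, A sparse sampling algorithm for near-optimal planning in large Markov decision processes, \emph{Mach. Learn.} 49 (2002), 193--208.

\bibitem{LV} L. Lov\'asz and S. Vempala, Fast algorithms for logconcave functions: sampling, rounding, integration and optimization, \emph{FOCS} 2006, 57--68.

\bibitem{LFKN} C. Lund, L. Fortnow, H. Karloff and N. Nisan, Algebraic methods for interactive proof systems, \emph{J. ACM} 39 (1992), 859--868.

\bibitem{Manne} A. S. Manne, Linear programming and sequential decisions, \emph{Management Sci.} 6 (1960), 259--267.

\bibitem{Nesterov} Y. Nesterov, \emph{Introductory Lectures on Convex Optimization}, Kluwer, 2004.

\bibitem{Papadimitriou} C. H. Papadimitriou, Games against nature, \emph{J. Comput. System Sci.} 31 (1985), 288--301.

\bibitem{Reaiche} M. M. C. R. Reaiche, A note on sample complexity of multistage stochastic programs, \emph{Oper. Res. Lett.} 44 (2016), 430--435.

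\bibitem{SLB} M. Schmidt, N. Le Roux and F. Bach, Convergence rates of inexact proximal-gradient methods for convex optimization, \emph{NIPS} 2011.

\bibitem{Shamir79} A. Shamir, How to share a secret, \emph{Comm. ACM} 22 (1979), 612--613.

\bibitem{Shamir92} A. Shamir, IP = PSPACE, \emph{J. ACM} 39 (1992), 869--877.

\bibitem{Shapiro} A. Shapiro, On complexity of multistage stochastic programs, \emph{Oper. Res. Lett.} 34 (2006), 1--8.

\bibitem{SN} A. Shapiro and A. Nemirovski, On complexity of stochastic programming problems, in \emph{Continuous Optimization}, Springer, 2005, 111--146.

\bibitem{Shen} A. Shen, IP = PSPACE: simplified proof, \emph{J. ACM} 39 (1992), 878--880.

\bibitem{SM} L. J. Stockmeyer and A. R. Meyer, Word problems requiring exponential time, \emph{STOC} 1973, 1--9.

\bibitem{SS} C. Swamy and D. B. Shmoys, Sampling-based approximation algorithms for multistage stochastic optimization, \emph{SIAM J. Comput.} 41 (2012), 975--1004.

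\bibitem{SW} Y. Syed and G. Wang, Optimal randomized multilevel Monte Carlo for repeatedly nested expectations, arXiv:2301.04095, 2023.

\bibitem{Warin} X. Warin, Variations on branching methods for non linear PDEs, arXiv:1701.07660, 2017.

\bibitem{ZJ} J. Zhang and P. Jaillet, Efficient online mirror descent stochastic approximation for multi-stage stochastic programming, preprint, 2025.

\end{thebibliography}

\end{document}
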